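# A short proof of target-safe minimax adaptation for reweighted SVMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Feng determined the minimax rate of transfer classification on a tilted-boundary class. They also constructed a Gaussian-SVM selector that adapts to this rate within a factor $\log(e(n+m))$ and is safe against arbitrary sources. We give a short, elementary proof of their full theorem, for their own selector. The same lemmas show that the optimal adaptation factor is $\log(e(n+m)/n)$, and that it is attained by comparing two ordinary SVMs.

## 1. Setting and results

### The model

We use the model of Chen and Feng [1]. Fix $d\ge2$ and let $B$ be the unit ball of $\mathbb R^d$. We observe independent i.i.d. samples of sizes $n$ and $m$ from a target law $P_T$ and a source law $P_S$ on $B\times\{\pm1\}$. In the tilted-boundary class $\mathcal P$, the covariate $X$ is uniform on $B$ under both laws, and

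$$\eta_D(x):=\mathbb E_D[Y\mid X=x]=a\,\varphi(x)\,w_D\cdot x,\qquad D\in\{T,S\}.$$

Here $v=w_T$ is a unit vector, $s=w_S\cdot v$ is the *strength*, and $\tau=|w_S-sv|$ is the *tilt*. The profile $\varphi$ is radial, takes values in a fixed interval $[\varphi_-,\varphi_+]\subset(0,\infty)$ containing $1$, and satisfies $\mathbb E[\varphi(X)X_1^2]=1/(d+2)$.

The parameters range over $a\in[a_-,a_+]$, $s\in[-s_H,s_U]$ and $\tau\le\tau_U$, where $a_-,s_U>0$ and $s_H,\tau_U\ge0$. For a fixed regularization parameter $\lambda>0$ and fixed $\varepsilon_Y,\varepsilon_H>0$,

$$a_+\varphi_+\max\{1,\max(s_H,s_U)+\tau_U\}\le\min\{1-\varepsilon_Y,\ 2\lambda(1-\varepsilon_H)\}.\tag{1}$$

For $0\le s\le s_U$ and $0\le\tau\le\tau_U$, let $\mathcal P(s,\tau)$ consist of the pairs whose strength has positive part $s$ and whose tilt is at most $\tau$. Put

$$N=n+m,\qquad \ell=\log(eN),\qquad I=\frac{ms^2}{1+m\tau^2}.$$

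With $\operatorname{sign}0=1$, the target excess risk of a classifier $h$ is

$$\mathcal E(h)=\mathbb E\big[|\eta_T|\,\mathbf 1\{h\ne\operatorname{sign}\eta_T\}\big]=\tfrac12\mathbb E\big[|\eta_T|-\eta_Th\big].$$

For a procedure $\hat h$, possibly randomized, write $R_P(\hat h)=\mathbb E_P\,\mathcal E(\hat h)$.

Let $H$ be the reproducing kernel Hilbert space of $k(x,z)=e^{-|x-z|^2/\gamma^2}$, with $\gamma$ fixed, and write $k_x=k(x,\cdot)$. Then $\|k_x\|=1$ and $|f(x)|\le\|f\|$. The *$\alpha$-weighted SVM* $\hat f$ minimizes

$$J(f)=\lambda\|f\|^2+\sum_i\omega_i(1-Y_if(X_i))_+$$

over $H$. The weights $\omega_i$ spread mass $\alpha$ evenly over a block of target observations and mass $1-\alpha$ evenly over a block of source observations.

The symbols $\lesssim,\gtrsim,\asymp$ hide constants that depend only on $d,\gamma,\lambda$, the class constants, and the fixed constants of the selector.

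### The known result

The main statistical theorem of [1] is the following. Its selector $\hat h$ is defined in Section 4.

**Theorem A** ([1, Theorem 3]). *There are constants $n_{\min}$ and $c_{\rm imb}>0$ such that the following hold whenever $n,m\ge n_{\min}$ and $\ell\le c_{\rm imb}n$.*

1. *For every target law of the above form and every source law on $B\times\{\pm1\}$, we have $R_P(\hat h)\lesssim\ell/n$.*
2. *For all $(s,\tau)$, we have $\inf_{\tilde h}\sup_{P\in\mathcal P(s,\tau)}R_P(\tilde h)\asymp1/(n+I)$, where the infimum is over all randomized procedures.*
3. *For all $(s,\tau)$, we have $\sup_{P\in\mathcal P(s,\tau)}R_P(\hat h)\lesssim\ell/(n+I)$. The factor $\ell$ can be dropped if $\tau=0$ or $s=0$.*

The only proof I know of is the one in [1]. Earlier, Fan, Gao and Klusowski [2] obtained a rate of the same form for logistic models, up to a squared logarithm. Chen, Zhang and Ye [3] treated a scalar analogue, and [4] studies the cost of adaptation with several sources.

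### What is new

**A simpler proof of Theorem A (Sections 2–4).** The proof in [1] first bounds the risk under the training mixture and then converts it to target risk. It relies on Theorem 1, Proposition 2, Corollary 3 and Lemmas S9–S13 of that paper.

We never consider the mixture risk. One quantity, the distance in $H$ from a rescaled fit to the target kernel mean, bounds both the risk of the fit and the cost of rejecting it, sample by sample.

| In [1] | Here |
|---|---|
| Mixture risk, conversion theorem, closed-form frontier | One direct bound on target risk (Lemma 2) |
| Population SVM, subgradients, dyadic approximation of the random weight | Completing a square (Lemma 1) |
| Optimization over the weight | The better of $\alpha=0$ and $\alpha=1$ |
| Perturbation of projections and residuals | Expansion of one inner product |
| Conditional rejection probability and a case comparison of rates | The pathwise bounds (7) and (8) |
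| Coupling, Pinsker's inequality, a wedge integral | Triangle inequality and Cauchy–Schwarz (Lemma 3) |

The only outside result used, beyond textbook inequalities, is McDiarmid's inequality. From [1] I keep, and reprove, the reflection argument, the slab and net arguments, and the pair of targets with a common source. The distance just mentioned also appears in [1, Lemma S12], where it serves only to bound a rejection probability.

**A simpler selector and the exact logarithm (Section 5).** Chen and Feng ask whether their logarithm is necessary, and whether their check on an $N^{-3}$-net of $B$ can be made computationally practical. The next theorem settles the first question and removes the net.

**Theorem B.** *Let $L=\log(eN/n)$ and $c_0=2a_-e^{-4/\gamma^2}/((d+2)\gamma^2)$. Assume $L\le(c_0/42)^2n$.*

1. *Parts 1 and 3 of Theorem A hold, with $L$ in place of $\ell$, for the rule (9) below. This rule fits two SVMs and uses no sample splitting and no net.*
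2. *If $\tau_U>0$, then for every procedure $\tilde h$ there is a pair $(s,\tau)$ with $\sup_{P\in\mathcal P(s,\tau)}R_P(\tilde h)\gtrsim L/(n+I)$.*

## 2. Basic estimates

**Sample means.** Consider $j$ i.i.d. Hilbert-space variables of norm at most $1$. Let $\xi$ be the distance from their average to their expectation. Then

$$\mathbb E\xi^2\le1/j,\qquad \mathbb P(j\xi^2>6y)\le e^{-y}\quad(y\ge1).\tag{2}$$

The first bound follows by expanding the square. For the second, use McDiarmid's inequality [5]: if changing any one of $j$ independent arguments changes a function by at most $c$, then the function exceeds its mean by more than $u$ with probability at most $e^{-2u^2/(jc^2)}$. Take $c=2/j$ and $u=\sqrt{2y/j}$, and note that $(1+\sqrt{2y})^2\le6y$.

**Kernel means.** Put $\mu_D=\mathbb E_D[Yk_X]$ and $g=\mu_T$. By (1), $\|\mu_D\|\le\sup|\eta_D|\le\min\{1,2\lambda\}$.

The map $w\mapsto\mathbb E[a\varphi(X)(w\cdot X)k_X]$ is linear, and the norm of its value is unchanged by rotating $w$. It is therefore a multiple of an isometry. Hence

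$$\langle\mu_S,g\rangle=s\|g\|^2,\qquad\|\mu_S-sg\|=\tau\|g\|\le\tau.\tag{3}$$

In particular, $s$ and $\tau$ agree with the kernel-mean definitions in [1].

**Lemma 1.** *Let $\hat f$ be a weighted SVM, and put $F=2\lambda\hat f$ and $\hat\mu=\sum_i\omega_iY_ik_{X_i}$. For every $\mu\in H$ with $\|\mu\|\le2\lambda$,*

$$\|F-\mu\|\le2\|\hat\mu-\mu\|.$$

*Proof.* Dropping the positive parts gives

$$J(f)\ge\lambda\|f\|^2+1-\langle f,\hat\mu\rangle=\frac{\|2\lambda f-\hat\mu\|^2-\|\hat\mu\|^2}{4\lambda}+1.$$

Equality holds at $f=\mu/(2\lambda)$, because this function is bounded by $1$. So $J(\hat f)\le J(\mu/(2\lambda))$ implies $\|F-\hat\mu\|\le\|\mu-\hat\mu\|$. Apply the triangle inequality. ∎

Stability bounds of this kind are classical [6, Chapter 5], and [1, Lemma S15] uses the same minorant when $\lambda\ge1/2$. Lemma 1 is deterministic, so the weights may depend on the data.

**Lemma 2.** *Let $c_0$ be as in Theorem B.*

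- *(a) For all $x\in B$, $\operatorname{sign}(v\cdot x)\,g(x)\ge c_0|v\cdot x|$. In particular, $c_0\le\|g\|\le1$.*
- *(b) If $h(x)=\operatorname{sign}(v\cdot x)$ whenever $|v\cdot x|>b$, then $\mathcal E(h)\lesssim b^2$.*
- *(c) For all $F\in H$ and $\kappa>0$, $\mathcal E(\operatorname{sign}F)\lesssim\|F/\kappa-g\|^2$.*

*Proof.* (a) Let $z'$ be the reflection of $z$ in $v^\perp$. Since $g(x')=-g(x)$, we may assume $v\cdot x\ge0$. For $z\in B$ with $v\cdot z\ge0$,

$$k(z,x)-k(z',x)=k(z',x)\big(e^{4(v\cdot z)(v\cdot x)/\gamma^2}-1\big)\ge4\gamma^{-2}e^{-4/\gamma^2}(v\cdot z)(v\cdot x).$$

Pair each point with its reflection, and use $\mathbb E[\varphi(X)(v\cdot X)_+^2]=1/(2(d+2))$. This gives

$$g(x)=\mathbb E\big[a\varphi(X)(v\cdot X)_+\{k(X,x)-k(X',x)\}\big]\ge c_0\,v\cdot x.$$

Also $\|g\|\ge g(v)\ge c_0$.

(b) The slab $|v\cdot x|\le b$ has probability $O(b)$, and $|\eta_T|\le b$ on it.

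(c) By (a), $F(x)$ has the sign of $v\cdot x$ whenever $c_0|v\cdot x|>\|F/\kappa-g\|$. Apply (b). ∎

## 3. The minimax rate

This section proves part 2 of Theorem A, for all $n,m\ge1$.

### Upper bound

Let $F_T$ and $F_S$ be $2\lambda$ times the target-only and source-only SVMs. Let $\xi_T$ and $\xi_S$ be the errors, in norm, of the two empirical kernel means. Lemma 1 and (3) give

$$\|F_T-g\|\le2\xi_T,\qquad\|F_S-\mu_S\|\le2\xi_S,\qquad\|F_S-sg\|\le2\xi_S+\tau.\tag{4}$$

By Lemma 2(c) and (2), $\operatorname{sign}F_T$ has risk $\lesssim1/n$. If $s>0$, taking $\kappa=s$ shows that $\operatorname{sign}F_S$ has risk $\lesssim(m^{-1}+\tau^2)/s^2=1/I$. The smaller of the two bounds is $\lesssim1/(n+I)$.

### Lower bound

We use the Cauchy–Schwarz argument of Brown and Low [7]; see also [8].

**Lemma 3.** *Let $P_0,P_1\in\mathcal P$ have $\varphi\equiv1$ and $a=a_-$. Suppose their target normals $v_0,v_1$ are at angle $\theta\in(0,1]$, and let $w_0,w_1$ be their source normals. Put $\chi=(n\theta^2+m|w_0-w_1|^2)/\varepsilon_Y$. Then every procedure $\tilde h$ satisfies*

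$$R_{P_1}(\tilde h)\gtrsim\theta^2\qquad\text{or}\qquad R_{P_0}(\tilde h)\gtrsim\theta^2e^{-\chi}.$$

*Proof.* Let $\mathcal E_0,\mathcal E_1$ be the two target excess risks. Since $\mathbb E|w\cdot X|=|w|\,\mathbb E|X_1|$, every classifier $h$ satisfies

$$\mathcal E_0(h)+\mathcal E_1(h)\ge\tfrac a2\,\mathbb E\big[|v_0\cdot X|+|v_1\cdot X|-|(v_0+v_1)\cdot X|\big]=a\,\mathbb E|X_1|\,\big(1-\cos\tfrac\theta2\big).$$

Call the right side $2\Gamma$, so that $\Gamma\asymp\theta^2$. Let $\mathbb P_j$ be the law of the data and random seed under $P_j$, and let $A=\{\mathcal E_0(\tilde h)\ge\Gamma\}$. Then

$$R_{P_0}(\tilde h)\ge\Gamma\,\mathbb P_0(A),\qquad R_{P_1}(\tilde h)\ge\Gamma\,\mathbb P_1(A^c).$$

For one observation with regression functions $\eta_0,\eta_1$, the likelihood ratio has second moment $1+\mathbb E[(\eta_1-\eta_0)^2/(1-\eta_0^2)]$. By (1), $1-\eta_0^2\ge\varepsilon_Y$ and $a\le1$. So $d\mathbb P_1/d\mathbb P_0$ has second moment at most $e^\chi$ under $\mathbb P_0$.

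Cauchy–Schwarz now gives $\mathbb P_1(A)^2\le e^\chi\,\mathbb P_0(A)$. Hence $\mathbb P_1(A^c)\ge1/2$ or $\mathbb P_0(A)\ge e^{-\chi}/4$. ∎

Take $\theta^2=1/(2(n+I))$, and choose the sources as follows.

- If $m\tau^2\le1$, take $w_j=sv_j$. Both tilts vanish, and $m|w_0-w_1|^2\le ms^2\theta^2\le2I\theta^2$.
- If $m\tau^2>1$, take $w_0=w_1=s(v_0+v_1)/(1+\cos\theta)$. Both strengths equal $s$. Both tilts equal $s\tan(\theta/2)\le s\theta\le\tau$, because $s^2\le2I\tau^2$.

In either case $P_0,P_1\in\mathcal P(s,\tau)$ and $\chi\le1/\varepsilon_Y$. By Lemma 3, the minimax risk is $\gtrsim1/(n+I)$. ∎

## 4. The Chen–Feng selector

### Definition

Split the target sample into blocks $T_C,T_I,T_P,T_0$ and the source sample into blocks $S_C,S_I$. Each block contains at least a fixed fraction of its sample.

**Certificate.** Let $\hat g$ and $\hat\mu_S$ be the empirical kernel means on $T_C$ and $S_C$, and let $M=\|\hat g\|$. Put

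$$e_T=\min\{2,C_A\sqrt{\ell/|T_C|}\},\qquad e_S=\min\{2,C_A\sqrt{\ell/|S_C|}\},$$

$$\hat s=\frac{\langle\hat\mu_S,\hat g\rangle}{M^2},\qquad\hat\tau=\frac{\|\hat\mu_S-\hat s\hat g\|}{M},\qquad\Delta=C_{\rm cal}\Big\{\frac{e_S+(|\hat s|+\hat\tau)e_T}{M}+N^{-2}\Big\}.$$

The certificate holds if $M>0$, $e_T\le\varepsilon_*M$ and $\hat s>4\Delta$.

**Candidate.** If the certificate holds, round $\min\{\hat s,2s_U\}$ to the nearest point $\tilde s$ of $N^{-2}\mathbb Z\cap(0,2s_U]$. Put $q=|S_I|\tilde s/|T_I|$ and $\alpha=1/(1+q)$. Let $\hat f$ be the $\alpha$-weighted SVM on $T_I,S_I$.

**Gate.** Let $\hat p$ be the average of $YX$ over $T_P$. Put $b=C_b\sqrt{\ell/|T_P|}$ and $K=\sqrt2/(\gamma\sqrt\lambda)$. Call a point $z$ of a fixed $N^{-3}$-net of $B$ *tested* if $|\hat p\cdot z|\ge24b$. The gate passes if $|\hat p|\ge32b$, some point is tested, and

$$\operatorname{sign}(\hat p\cdot z)\,\hat f(z)\ge2KN^{-3}\quad\text{for every tested }z.\tag{5}$$

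This is the gate of [1] with the denominator $|\hat p|$ cleared.

**Output.** If the certificate holds and the gate passes, $\hat h=\operatorname{sign}\hat f$. Otherwise $\hat h$ is the *fallback*, the sign of the target-only SVM on $T_0$.

**Constants.** Put $\beta=a/(d+2)$, so that $\mathbb E_T[YX]=\beta v$. The constants $C_A,C_b$ are large enough that the events

$$\Omega_C=\{\|\hat g-g\|\le e_T,\ \|\hat\mu_S-\mu_S\|\le e_S\},\qquad\Omega_P=\{|\hat p-\beta v|\le b\}$$

fail with probability $O(1/N)$. By (2), any values at least $\sqrt6$ suffice. We allow any $C_{\rm cal}\ge1$ and $\varepsilon_*>0$, which covers the choices in [1].

The constants $c_{\rm imb}\le1$ and $n_{\min}$ are chosen last. Decreasing $c_{\rm imb}$ makes $e_T$ and $b$ as small as we wish.

### Proof of parts 1 and 3 of Theorem A

Fix a pair $P$. If $P\in\mathcal P$, let $s,\tau$ denote its own strength and tilt. It suffices to prove three bounds:

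- **(U1)** $R_P(\hat h)\lesssim\ell/n$ for an arbitrary source;
- **(U2)** $R_P(\hat h)\lesssim Q:=\dfrac{1+m\tau^2}{n+ms^2}$ if $P\in\mathcal P$ and $s>0$;
- **(U3)** $R_P(\hat h)\lesssim1/n$ if $P\in\mathcal P$ and $s\le0$.

Indeed, (U1) is part 1. For part 3, note that $Q\le1/I$, that $I$ decreases with $\tau$, and that $\min\{\ell/n,1/I\}\le2\ell/(n+I)$. The two claims without a logarithm are (U2) at $\tau=0$ and (U3).

Since $\mathcal E\le1$, the complements of $\Omega_C$ and $\Omega_P$ contribute $O(1/N)$ to the risk, which all three bounds absorb. The fallback is independent of the other blocks. By Section 3, its expected excess risk given those blocks is $\lesssim1/n$.

**Step 1: the gate, and (U1).** Work on $\Omega_P$. We may assume $N^{-3}\le b\le\beta/34$. If $x\in B$ and $z$ is a net point within $N^{-3}$ of $x$, then

$$|\hat p\cdot z-\beta\,v\cdot x|\le2b.\tag{6}$$

Taking $x=v$ gives $\hat p\cdot z\ge32b$. So the gate can fail only through (5).

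The candidate is $K$-Lipschitz, because $\lambda\|\hat f\|^2\le J(0)=1$ and $\|k_x-k_z\|\le\sqrt2|x-z|/\gamma$.

Suppose the gate passes and $\beta|v\cdot x|\ge26b$. By (6), $z$ is tested and $\hat p\cdot z$ has the sign of $v\cdot x$. By (5) and the Lipschitz bound, $\hat f(x)$ has that sign too. Lemma 2(b) gives $\mathcal E(\operatorname{sign}\hat f)\lesssim b^2\asymp\ell/n$. Nothing was assumed about the source, so (U1) follows.

**Step 2: the certificate, and (U3).** Let $P\in\mathcal P$ and work on $\Omega_C$. Since $e_T$ is small, $\|g\|/2\le M\le1$ and $e_T\le\varepsilon_*M$. Put $s'=s\|g\|^2/M^2$, where $\|g\|^2/M^2\asymp1$. By (3) and the bound $\|\hat\mu_S\|\le(|\hat s|+\hat\tau)M$,

$$|\hat s-s'|=\frac{|\langle\hat\mu_S-\mu_S,g\rangle+\langle\hat\mu_S,\hat g-g\rangle|}{M^2}\le\frac{e_S\|g\|+\|\hat\mu_S\|e_T}{M^2}\le2\Delta.$$

*If the certificate holds*, then $s\asymp s'\asymp\hat s>4N^{-2}$. Since $s\le s_U$ and $N$ is large, clipping and rounding change $\hat s$ by bounded factors. Thus

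$$\tilde s\asymp s\gtrsim N^{-2}.$$

In particular, the fallback is used when $s\le0$. This proves (U3).

*If the certificate fails and $s>0$*, then $s'\le6\Delta$. Also $(|\hat s|+\hat\tau)M\le2\|\hat\mu_S\|\le2(s+\tau+e_S)$. Therefore

$$s\lesssim e_S+\tau+N^{-2}+se_T.$$

Since $e_T$ is small, the last term can be absorbed on the left. Squaring gives $ms^2\lesssim\ell+m\tau^2\le n(1+m\tau^2)$, and hence $1/n\lesssim Q$. So in this case the fallback already meets (U2).

**Step 3: one distance finishes (U2).** It remains to treat the part of $\Omega_C\cap\Omega_P$ on which the certificate holds. There $q\asymp ms/n$. Put

$$F=2\lambda\hat f,\qquad\kappa=\frac{1+qs}{1+q}\ge\min\{1,s\}\gtrsim N^{-2},\qquad\delta=\|F/\kappa-g\|.$$

Apply Lemma 1 to the convex combination $\mu=(g+q\mu_S)/(1+q)$. By (3), $\|\mu-\kappa g\|\le q\tau/(1+q)$. With $\xi_T,\xi_S$ now the kernel-mean errors on $T_I,S_I$, we obtain

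$$\delta\le\frac{2\xi_T+2q\xi_S+q\tau}{1+qs}\lesssim W:=\frac{n\xi_T+ms(\xi_S+\tau)}{n+ms^2}.\tag{7}$$

If the gate passes, the excess risk is $\lesssim\delta^2$ by Lemma 2(c).

If the gate fails, some tested $z$ violates (5). Put $\sigma=\operatorname{sign}(\hat p\cdot z)$. Then $\sigma\beta\,v\cdot z\ge23b$, so $\sigma g(z)\ge23c_0b$ by Lemma 2(a). On the other hand, $\sigma F(z)/\kappa<4\lambda KN^{-3}/\kappa\lesssim1/N$. For $n\ge n_{\min}$, it follows that

$$\delta\ge23c_0b-O(1/N)\gtrsim n^{-1/2}.\tag{8}$$

So the fallback's conditional risk is also $\lesssim\delta^2$.

Whatever the gate decides, the conditional risk is therefore $\lesssim W^2$. By (2),

$$\mathbb EW^2\lesssim\frac{n+ms^2(1+m\tau^2)}{(n+ms^2)^2}\le Q.$$

This proves (U2) and completes the proof of Theorem A. ∎

## 5. A simpler selector and the exact logarithm

Let $F_T,F_S,\xi_T,\xi_S$ be as in Section 3, computed on the full samples. Write $F^\circ=F/\|F\|$, with $0^\circ=0$. Put $t=28c_0^{-1}\sqrt{L/n}$, so the assumption of Theorem B says $t\le2/3$. Define

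$$h^*=\begin{cases}\operatorname{sign}F_S&\text{if }m\|F_S\|^2\ge n\text{ and }\|F_S^\circ-F_T^\circ\|\le t,\\ \operatorname{sign}F_T&\text{otherwise.}\end{cases}\tag{9}$$

Given the two fits, both conditions can be computed from the kernel matrix in $O(N^2)$ operations. The rule is a comparison in the style of Lepski [9], applied to directions. Related uses of target data to vet a source fit appear in [2, 10].

We need the Massera–Schäffer inequality [11]: if $F,G$ are not both zero, then

$$\|F^\circ-G^\circ\|\le\frac{2\|F-G\|}{\max\{\|F\|,\|G\|\}}.\tag{10}$$

It follows from the identity $\|F\|(F^\circ-G^\circ)=(F-G)+(\|G\|-\|F\|)G^\circ$ and symmetry.

### Proof of Theorem B, part 1

We verify (U1)–(U3) for $h^*$, with $L$ in place of $\ell$. Put $\rho_D=\|F_D^\circ-g^\circ\|$, and let $\rho$ be this distance for the selected fit. Lemma 2(c), applied to the normalized fit with $\kappa=1/\|g\|$, gives $\mathcal E(h^*)\lesssim\rho^2$.

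By (4) and (10), $\rho_T\le4\xi_T/c_0$. For every source we have $\rho\le\rho_T+t$, which proves (U1).

For (U2) and (U3), split $\mathbb E\rho^2$ over three events.

*The event $\rho_T>t/2$.* Here $\rho\le3\rho_T$ and $n\xi_T^2>12L$. Integrating the tail in (2) gives

$$\mathbb E\big[n\xi_T^2\,\mathbf 1\{n\xi_T^2>12L\}\big]\le6(2L+1)e^{-2L}\le12e^{-L}\le12n/N.$$

So this event contributes $O(1/N)$.

*The event $m\|F_S\|^2<n$.* Call its probability $p$. On it we select $F_T$, which is independent of the event, so the contribution is $\lesssim p/n$. This suffices for (U3).

If $s>0$, then on this event $c_0s\le\|\mu_S\|\le\sqrt{n/m}+2\xi_S$. Squaring and taking expectations gives $ms^2p\lesssim n$. Hence $p/n\lesssim1/(n+ms^2)\le Q$.

*The remaining event.* Here $\rho\le3t/2\le1$. Also $\rho\le\rho_S$, because rejecting the source forces $\rho_S>t-\rho_T\ge\rho_T$.

If $s>0$, apply (10) to $F_S$ and $sg$:

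$$\rho^2\le\frac{4(2\xi_S+\tau)^2}{\max\{n/m,\ c_0^2s^2\}}.$$

The right side has expectation $\lesssim Q$, which proves (U2).

If $s\le0$ and the source is selected, then $\rho_S\le1$, so $\langle F_S^\circ,g^\circ\rangle\ge1/2$. Since $\langle\mu_S,g^\circ\rangle\le0$,

$$2\xi_S\ge\langle F_S-\mu_S,g^\circ\rangle\ge\tfrac12\sqrt{n/m}.$$

By (2) and Markov's inequality, this has probability at most $16/n$. If the source is not selected, then $\rho=\rho_T$, and $\mathbb E\rho_T^2\lesssim1/n$. This proves (U3). ∎

### Proof of Theorem B, part 2

Apply Lemma 3 with

$$w_0=w_1=s_Uv_0,\qquad\theta^2=\min\{\varepsilon_Y,\ \tau_U^2/s_U^2\}\,L/n.$$

Since $L\le n$, we have $\theta\le1$. The pair $P_0$ lies in $\mathcal P(s_U,0)$, where $n+I\asymp N$. The pair $P_1$ has strength $s_U\cos\theta>0$ and tilt $s_U\sin\theta\le\tau_U$, so it also lies in one of the classes.

Moreover $\chi\le L$, so $e^{-\chi}\ge n/(eN)$. Thus every procedure has $R_{P_1}\gtrsim L/n$ or $R_{P_0}\gtrsim L/N$. In either case its risk is $\gtrsim L/(n+I)$ on the corresponding class. ∎

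So the factor $\ell$ of [1] has the optimal order when $\tau_U>0$ and $m\ge n^{1+\epsilon}$ for a fixed $\epsilon>0$. No logarithm is needed when $m=O(n)$.

## Appendix: the conversion theorem

Theorem 1 of [1] was not used above. For completeness, here is a short form of its Neyman–Pearson proof; I claim no new idea for it. The notation is local to this appendix.

Let $s_T,s_\alpha\in L^1(\mu)$ be the target and mixture votes, each the product of a covariate density and a regression function. For $|g|\le1$, the hinge excess risks are $\mathcal E_D(g)=\int(|s_D|-s_Dg)\,d\mu$. For $t,c\ge0$, define

$$\Psi(t)=\sup\{\mathcal E_T(g):\mathcal E_\alpha(g)\le t\},\qquad\mathcal B(c)=\sup_g\{\mathcal E_T(g)-c\,\mathcal E_\alpha(g)\}.$$

On $S=\{s_Ts_\alpha>0\}$, put $A=s_T/s_\alpha$ and $d\pi=2|s_\alpha|\,d\mu$. Let $H_{\rm flip}=2\int_{S^c}|s_T|\,d\mu$ and $A^\downarrow(t)=\inf\{c\ge0:\pi(A>c)\le t\}$, which vanishes for $t\ge\pi(S)$. The theorem states that

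$$\mathcal B(c)=\int\big(|s_T|-c|s_\alpha|+|s_T-cs_\alpha|\big)\,d\mu=H_{\rm flip}+\int(A-c)_+\,d\pi,$$

$$\Psi(t)=\inf_{c\ge0}\{ct+\mathcal B(c)\}=H_{\rm flip}+\int_0^tA^\downarrow,$$

and that the supremum defining $\Psi(t)$ is attained.

*Proof.* The first line follows by maximizing pointwise in $g$. Its integrand equals $2(|s_T|-c|s_\alpha|)_+$ on $S$ and $2|s_T|$ off $S$. By definition, $\Psi(t)\le ct+\mathcal B(c)$ for every $c$.

For $t>0$, take $c=A^\downarrow(t)$. Choose $\vartheta\in[0,1]$ so that $y=\mathbf 1_{A>c}+\vartheta\mathbf 1_{A=c}$ has $\int y\,d\pi=\min\{t,\pi(S)\}$. Set $g=(1-2y)\operatorname{sign}s_T$ on $S$ and $g=\operatorname{sign}(s_\alpha-s_T)$ off $S$. Then $\mathcal E_\alpha(g)=\int y\,d\pi\le t$, and

$$\mathcal E_T(g)=H_{\rm flip}+\int Ay\,d\pi=ct+\mathcal B(c)=H_{\rm flip}+\int_0^tA^\downarrow.$$

The last equality holds because $A$ and $A^\downarrow$ are equimeasurable. For $t=0$, take $y=0$ and let $c\to\infty$. ∎
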